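\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
{\theoremstyle{remark}\newtheorem{remark}{Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Wt}{\widetilde{W}^s_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\smallskip\noindent #1. {\it #2}:}

\begin{document}
\title[Optimal regularity for quasi-linear fractional operators]{Optimal Besov regularity for quasi-linear fractional-order operators in Lipschitz domains}
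\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that solutions of the homogeneous Dirichlet problem for the fractional $(p,s)$-Laplacian on a bounded Lipschitz domain belong to $B^{s+1/p}_{p,\infty}$ for all $s\in(0,1)$ and $p\in(1,\infty)$. This order is optimal; for $p<2$ the known order was $s+1/2$. We also determine how smooth the data must be. The shift estimate known for $p\ge2$ extends unchanged to $p<2$ if $s<1-1/p$, and fails otherwise. The optimal regularity persists for H\"older coefficients whose exponent reaches an explicit threshold. For $p\le2$ this threshold is $|s-1+1/p|$, and it is sharp. The proof rests on an almost convexity property of the minimal energy under deformations of the domain.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of nonlocal Dirichlet problems typically leave the boundary like a fractional power of the distance. This boundary layer limits their global smoothness, and with it the accuracy of numerical approximations. For the fractional Laplacian on Lipschitz domains the limit is known \cite{BN}. The purpose of this paper is to identify it for quasi-linear operators, including singular ones and ones with rough coefficients.

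Let $\Omega\subset\Rd$, $d\ge1$, be a bounded Lipschitz domain, $s\in(0,1)$, $p\in(1,\infty)$ and $p'=p/(p-1)$. We study the minimizer $u$ of
\begin{equation}\label{eq:energy}
\calF(v):=\iint_{\Rd\times\Rd}G\Big(x,y,\frac{v(x)-v(y)}{|x-y|^s}\Big)\frac{dx\,dy}{|x-y|^d}-\langle f,v\rangle
\end{equation}
in the space $\Wt(\Omega)$ of functions in $W^s_p(\Rd)$ that vanish a.e.\ outside $\Omega$. The conditions on $G$ are given in Hypothesis \ref{hyp:G}. The model is
\begin{equation}\label{eq:model}
G(x,y,\rho)=\tfrac1p\,a(x,y)|\rho|^p,\qquad 0<\inf a\le\sup a<\infty,
\end{equation}
and a constant coefficient $a$ yields the fractional $(p,s)$-Laplacian $(-\Delta)^s_p$.

Borthagaray, Li and Nochetto \cite[Theorem 3.1]{BLN}, extending the method of Savar\'e \cite{Savare}, proved that if $G$ is $\beta$-H\"older continuous in $(x,y)$, then
\begin{align}
f\in B^{-s+\beta/p'}_{p',1}(\Omega)\ &\Longrightarrow\ u\in\dot B^{s+\beta/p}_{p,\infty}(\Omega)&&\text{if }p\ge2,\label{eq:old1}\\
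f\in B^{-s+\beta/2}_{p',1}(\Omega)\ &\Longrightarrow\ u\in\dot B^{s+\beta/2}_{p,\infty}(\Omega)&&\text{if }p<2.\label{eq:old2}
\end{align}
The boundary profile $x_+^s$ has exactly $s+1/p$ derivatives in this scale, and these results reach that order only if $p\ge2$ and $\beta=1$. The loss for $p<2$ is pointed out in \cite{BLN}, where computations suggest that it is not genuine \cite[Example 5.2]{BLN}.

We remove this loss. For $(-\Delta)^s_p$, our main result (Theorem \ref{thm:main}) gives
\begin{equation}\label{eq:new}
\|u\|_{\dot B^{s+\frac1p}_{p,\infty}(\Omega)}\lesssim\|f\|_{\calX}^{\frac1{p-1}},\qquad
\calX=\begin{cases}
B^{-s+1/p'}_{p',1}(\Omega)&\text{if }p\ge2\text{ or }s<1/p',\\
B^{\eps}_{p',\infty}(\Omega),\ \eps>0,&\text{if }p<2\text{ and }s=1/p',\\
B^{(p-1)(-s+1/p')}_{p',\infty}(\Omega)&\text{if }p<2\text{ and }s>1/p'.
\end{cases}
\end{equation}
For $p<2$, the conclusion is stronger than that of \eqref{eq:old2} with $\beta=1$, and the assumption on $f$ is weaker. Theorem \ref{thm:sharp} shows that, already on an interval, $\calX$ cannot be enlarged within the scale $B^t_{p',q}$ in the first and third cases, and cannot be replaced by $B^0_{p',1}$ in the second. Thus the first line of \eqref{eq:new} is valid \emph{if and only if} $p\ge2$ or $s<1/p'$.

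The factor $\beta$ in \eqref{eq:old1}--\eqref{eq:old2} is not intrinsic either. For \eqref{eq:model} with $a\in C^\beta$, $\beta>0$, we obtain the full estimate \eqref{eq:new} provided
\begin{equation}\label{eq:threshold}
\beta\ge\Big|s-\frac1{p'}\Big|\ \text{ if }p\le2,\qquad
\beta\ge\max\Big\{\frac1{p'}-s,\,(p-1)\Big(s-\frac1{p'}\Big)\Big\}\ \text{ if }p>2.
\end{equation}
This improves on \cite{BLN} even for linear problems. The condition for $p\le2$ is also necessary. We do not determine the best condition for $p>2$. Theorem \ref{thm:main} covers all lower orders of differentiability too, and contains \eqref{eq:old1}--\eqref{eq:old2} under the same hypotheses on $G$.

Interior higher differentiability for $(-\Delta)^s_p$ is studied in \cite{BL,DKLN,BDLMS}. In particular, the change of exponents at differentiability one for $p<2$, which lies behind the three cases in \eqref{eq:new}, appears in the interior estimates of Diening, Kim, Lee and Nowak \cite{DKLN}. For boundary H\"older regularity on smooth domains see \cite{IMS,IM}. On Lipschitz domains, the recent papers \cite{CFR,MY} treat linear operators, and \cite{BDR} treats a $p$-Laplacian built on the Riesz gradient, again with order at most $s+1/2$ for $p<2$. To our knowledge, \eqref{eq:old1}--\eqref{eq:old2} were the best available global estimates for \eqref{eq:energy}.

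Our proof treats the boundary layer separately. Let $E(t)$ be the increase of the minimal energy when $\partial\Omega$ is pushed inwards by an amount $t$; see \cite{SS} for domain perturbations in the linear local setting. As in \cite{BLN}, we compose $u$ with diffeomorphisms and change variables. Here they act only in a thin layer, and we use two opposite ones, so that the first-order errors almost cancel. For smooth $f$ this gives $2E(t)\le E(2t)+Ct^{1+\theta}$, and hence $E(t)\lesssim t$, for \emph{every} $\beta>0$. This plays the role of a Rellich estimate; compare \cite{FJK,CFR} for linear operators. We then estimate differences of $u$ layer by layer. The gain for $p<2$ comes from applying H\"older's inequality only to short-range interactions within a single layer.

Section \ref{sec:notation} fixes the notation and the assumptions. Section \ref{sec:regularity} proves the regularity estimates, and Section \ref{sec:optimality} their optimality.

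\section{Notation and assumptions}\label{sec:notation}

We write $p_+=\max\{p,2\}$ and $p_-=\min\{p,2\}$. Hidden constants depend on $\Omega$, on the exponents involved and on the constants in Hypothesis \ref{hyp:G}. The letter $\theta$ denotes a positive exponent that may decrease from line to line.

\subsection{Sobolev and Besov spaces}
Let $\|\cdot\|_q$ be the norm of $L^q(\Rd)$ and set
\[
d\mu=\frac{dx\,dy}{|x-y|^d},\qquad Dv(x,y)=\frac{v(x)-v(y)}{|x-y|^s},\qquad A_\ell=\{\ell\le|x-y|<2\ell\}.
\]
Lebesgue norms over subsets of $\R^{2d}$ refer to $\mu$. We abbreviate
\[
[v]=\|Dv\|_{L^p(\R^{2d})},\qquad [v]_r=\|Dv\|_{L^p(\{|x-y|<r\})}.
\]
Let $v_h=v(\cdot+h)$ and $\Delta_hv=v_h-v$. On functions of $(x,y)$, translations act on both variables at once; they preserve $\mu$ and commute with $D$. We fix an even nonnegative mollifier $\varphi_r$ supported in $B_r(0)$. Sums over scales $\ell$ are dyadic. We use freely the elementary bounds
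\begin{equation}\label{eq:elementary}
\begin{gathered}
\sup_{|h|\le r}\|\Delta_hv\|_p\lesssim r^s[v]_r\lesssim r\|\nabla v\|_p,\qquad [v]\lesssim[v]_r+r^{-s}\|v\|_p,\\
\|Dv\|_{L^p(A_\ell)}\lesssim\ell^{-s}\sup_{|z|\le2\ell}\|\Delta_zv\|_p .
\end{gathered}
\end{equation}

We refer to \cite{Triebel} for Besov spaces. For $\sigma\in(0,2)$, the space $\dot B^\sigma_{p,\infty}(\Omega)$ consists of the functions vanishing outside $\Omega$ for which $\|v\|_p+\sup_h|h|^{-\sigma}\|\Delta_h^2v\|_p$ is finite. The space $B^t_{p',q}(\Omega)$ consists of restrictions of elements of $B^t_{p',q}(\Rd)$, and we identify $f$ with an extension of comparable norm. If $f=\sum_{\ell\le1}f_\ell$ is its Littlewood--Paley decomposition, with $f_\ell$ at frequency $1/\ell$, then its norm is the $q$-norm of the sequence $\ell^{-t}\|f_\ell\|_{p'}$. For $v$ supported in a fixed bounded set,
\begin{equation}\label{eq:Bernstein}
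\|\nabla^kf_\ell\|_{p'}\lesssim\ell^{-k}\|f_\ell\|_{p'},\qquad|\langle f_\ell,v\rangle|\lesssim\ell^s\|f_\ell\|_{p'}[v].
\end{equation}

\subsection{Lipschitz domains}
Let $\delta$ be the signed distance to $\partial\Omega$, positive in $\Omega$, and let $\Sigma_R=\{|\delta|<R\}$. We have $|\Sigma_R\cap B_\ell(x)|\lesssim R\ell^{d-1}$ for all $x$, and $|B_r(x)\setminus\Omega|\gtrsim r^d$ for $x\in\partial\Omega$. Integration along the vertical lines of Lipschitz charts gives the standard inequalities
\begin{align}
\|g\|_{L^q(\Sigma_{2R})}&\lesssim(R/\ell)^{1/q}\big(\|g\|_q+\ell\|\nabla g\|_q\big)&&\text{if }R\le\ell\le1,\label{eq:trace}\\
\|g\|_{L^q(\Sigma_{2R})}&\lesssim R\|\nabla g\|_q&&\text{if }g=0\text{ on }\{\delta<-R\}.\label{eq:Poincare}
\end{align}
Fix smooth functions $0\le\zeta_R\le1$ that equal one on $\Sigma_R$, vanish outside $\Sigma_{2R}$ and satisfy $|\nabla^k\zeta_R|\lesssim R^{-k}$. Put $\chi_R=(1-\zeta_R)\mathbf 1_\Omega$. We measure the energy near the boundary by
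\[
H_v(R)=\iint_{\Sigma_R\times\Sigma_R}|Dv|^pd\mu,\qquad L_v(R)=\iint_{\Sigma_{2R}\times\Rd}|Dv|^pd\mu .
\]
The product rule and \eqref{eq:elementary} show that every $v\in W^s_p(\Rd)$ satisfies
\begin{equation}\label{eq:cutoff}
[\zeta_Rv]^p\lesssim H_v(3R)+R^{-sp}\|v\|^p_{L^p(\Sigma_{3R})}.
\end{equation}

\begin{lemma}[layers]\label{lem:layers}
If $v\in\Wt(\Omega)$ and $0<R\le\ell$, then
\begin{gather}
\|v\|^p_{L^p(\Sigma_R)}\lesssim R^{sp}H_v(R),\label{eq:layer1}\\
\iint_{A_\ell\cap\{x\in\Sigma_R\}}|Dv|^pd\mu\lesssim(R/\ell)^{sp}H_v(R)+(R/\ell)H_v(3\ell).\label{eq:layer2}
\end{gather}
\end{lemma}
\begin{proof}
For $x\in\Sigma_R$ the set $B_{2R}(x)\cap\Sigma_R\setminus\Omega$ has measure $\gtrsim R^d$. Restricting $y$ to it in $H_v(R)$ gives \eqref{eq:layer1}. The integral in \eqref{eq:layer2} is bounded by a multiple of $\ell^{-sp}\big(\|v\|^p_{L^p(\Sigma_R)}+(R/\ell)\|v\|^p_{L^p(\Sigma_{3\ell})}\big)$, to which we apply \eqref{eq:layer1}.
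\end{proof}

\subsection{Translations in a boundary layer}
In a Lipschitz chart with inward vertical direction $n$, the cone property gives $n\cdot\nabla\delta\ge c>0$ a.e.\ near the boundary. A partition of unity therefore produces $X\in C_c^\infty(\Rd;\Rd)$ with $|X|\le1$ and $X\cdot\nabla\delta\ge c_0>0$ a.e.\ near $\partial\Omega$. Let $\Phi_t$ be its flow. Integrating along trajectories, we find $t_0\in(0,1)$ such that
\begin{equation}\label{eq:push}
\Omega_t:=\Phi_t(\Omega)\subset\{\delta>c_0t\},\qquad0\le t\le t_0.
\end{equation}
Given $R\le1$, let $\Psi_t$ be the flow of $Y=\zeta_RX$, and define
\[
T_tv=v\circ\Psi_{-t},\qquad|t|\le R.
\]
Since $|\nabla^kY|\lesssim R^{-k}$, these maps $\Psi_t$ are uniformly bi-Lipschitz. Hence $T_t$ is bounded with respect to each of $\|\cdot\|_p$, $[\,\cdot\,]$ and $\|\nabla\cdot\|_p$. Outside $\Sigma_{2R}$, $\Psi_t$ is the identity. Moreover,
\begin{equation}\label{eq:same}
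\Psi_t(\Omega)=\Omega_t,\qquad0\le t\le R/2 .
\end{equation}
Indeed, if $|\delta(x)|\le R/2$, then $\Psi_{-t}(x)=\Phi_{-t}(x)$. Otherwise, neither trajectory issued from $x$ reaches $\partial\Omega$ within time $R/2$.

\subsection{Assumptions on the energy}
We use the following quantity, related to the quasi-norm of \cite{BaLi}:
\[
e(\rho,\rho')=|\rho-\rho'|^{p_+}(|\rho|+|\rho'|)^{p-p_+},\qquad\calE(v,w)=\iint e(Dv,Dw)\,d\mu .
\]
We usually omit the variables $x,y$ in $G$, and write $G^h(\rho)=G(x+h,y+h,\rho)$.

\begin{hypothesis}\label{hyp:G}
The function $G$ is differentiable in $\rho$ and satisfies, uniformly in all variables:

\noindent{\bf 1. Growth.} $0\le G(\rho)\lesssim|\rho|^p$ and $|G_\rho(\rho)|\lesssim|\rho|^{p-1}$.

\noindent{\bf 2. Monotonicity.} $(G_\rho(\rho)-G_\rho(\rho'))(\rho-\rho')\gtrsim e(\rho,\rho')$.

\noindent{\bf 3. Continuity.} $|G_\rho(\rho)-G_\rho(\rho')|\lesssim|\rho-\rho'|^{p_--1}(|\rho|+|\rho'|)^{p-p_-}$.

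\noindent{\bf 4. Space continuity.} For some $\beta,\gamma\in(0,1]$,
\begin{gather}
|G(x,y,\rho)-G(x',y',\rho)|\lesssim(|x-x'|+|y-y'|)^\beta|\rho|^p,\label{eq:beta}\\
|G^h_\rho(\rho)-G_\rho(\rho)|\lesssim|h|^\gamma|\rho|^{p-1}.\label{eq:gamma}
\end{gather}
\end{hypothesis}

\begin{remark}[the exponent $\gamma$]\label{rem:gamma}
Apart from \eqref{eq:gamma}, these conditions are those of \cite[Hypothesis 2.1]{BLN}. They imply \eqref{eq:gamma} with $\gamma=\beta(1-1/p_-)$: for $|h|\le1$, compare the derivative of $G^h-G$ with its difference quotient of step $|h|^{\beta/p_-}|\rho|$. For \eqref{eq:model} with $a\in C^\beta$ we may take $\gamma=\beta$.
\end{remark}

Integrating the monotonicity condition gives $G(\rho')-G(\rho)-G_\rho(\rho)(\rho'-\rho)\gtrsim e(\rho,\rho')$. Hence the unique minimizer $u$ satisfies
\begin{equation}\label{eq:coercive}
\calE(u,v)\lesssim\calF(v)-\calF(u)\qquad\forall v\in\Wt(\Omega).
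\end{equation}
Using the same inequality at the midpoint of $\rho$ and $\rho'$, and then convexity, we get
\begin{equation}\label{eq:convex}
G\big(\rho+\alpha(\rho'-\rho)\big)\le G(\rho)+\alpha\big(G(\rho')-G(\rho)\big)-c\,\alpha\,e(\rho,\rho'),\qquad0\le\alpha\le\tfrac12 .
\end{equation}
We also note that $|\rho'|^p\lesssim|\rho|^p+e(\rho,\rho')$. If $p<2$, H\"older's inequality on any $A\subset\R^{2d}$ yields
\begin{equation}\label{eq:Holder}
\|D(v-w)\|_{L^p(A)}\le\Big(\iint_Ae(Dv,Dw)\,d\mu\Big)^{\frac12}\big(\|Dv\|_{L^p(A)}+\|Dw\|_{L^p(A)}\big)^{1-\frac p2}.
\end{equation}

Finally, replacing $(G,f,u)$ by $(k^{-p}G(k\,\cdot),k^{1-p}f,u/k)$ preserves the problem and the constants in Hypothesis \ref{hyp:G}. We may therefore normalize $f$. All data spaces in Section \ref{sec:regularity} embed into $W^{-s}_{p'}(\Omega)$, so \eqref{eq:coercive} with $v=0$ gives $\|u\|_p+[u]\lesssim1$ for normalized data.

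\section{Regularity}\label{sec:regularity}

We write $\calF=\calF_G-\calF_1$, with $\calF_1(v)=\langle f,v\rangle$. We first study the effect of translations on these two functionals. Then we bound the energy of $u$ near the boundary, and finally its Besov norm.

\subsection{Regularity of the functionals}

\begin{proposition}[regularity of $\calF_1$]\label{prop:F1}
Let $\|f\|_{B^{-s+\alpha}_{p',\infty}(\Omega)}\lesssim1$, with $0<\alpha<\min\{1,s+1/p'\}$. For $v\in\Wt(\Omega)$, $|h|\le1$ and $|t|\le R\le1$,
\begin{equation}\label{eq:F1}
|\langle f,\Delta_hv\rangle|\lesssim|h|^\alpha[v],\qquad|\langle f,T_tv-v\rangle|\lesssim R^\alpha H_v(6R)^{1/p}.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:Bernstein}, $|\langle\Delta_{-h}f_\ell,v\rangle|\lesssim\min\{1,|h|/\ell\}\ell^\alpha[v]$, and summation gives the first bound. The function $g=T_tv-v=(T_t-I)(\zeta_{2R}v)$ vanishes outside $\Sigma_{2R}$. By \eqref{eq:cutoff} and \eqref{eq:layer1}, $[g]+R^{-s}\|g\|_p\lesssim H_v(6R)^{1/p}$. Now \eqref{eq:Bernstein} and \eqref{eq:trace} give
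\[
|\langle f,g\rangle|\lesssim\sum_{\ell\le R}\ell^\alpha[g]+\sum_{\ell>R}(R/\ell)^{1/p'}\ell^{\alpha-s}\|g\|_p\lesssim R^\alpha\big([g]+R^{-s}\|g\|_p\big).\qedhere
\]
\end{proof}

\begin{proposition}[regularity of $\calF_G$]\label{prop:FG}
Let $v,w\in W^s_p(\Rd)$, $0<t\le R\le1$, $L=L_v(R)+L_w(R)$ and $\vartheta=(p_--1)/p_+$. Then
\begin{equation}\label{eq:FG1}
\calF_G(T_tv)-\calF_G(v)\lesssim(t^\beta+t/R)L_v(R)
\end{equation}
and
\begin{multline}\label{eq:FG2}
\calF_G(T_tv)-\calF_G(v)+\calF_G(T_{-t}w)-\calF_G(w)\\
\lesssim\big(t^\beta+(t/R)^{p_-}\big)L+(t/R)\,\calE(v,w)^\vartheta L^{1-\vartheta}.
\end{multline}
\end{proposition}
\begin{proof}
As in \cite[Proposition 3.2]{BLN}, we change variables:
\[
\calF_G(T_tv)=\iint G(\Psi_tx,\Psi_ty,k_tDv)\,J_t\,d\mu,
\]
where
\[
k_t=\frac{|x-y|^s}{|\Psi_tx-\Psi_ty|^s},\qquad J_t=k_t^{d/s}\det\nabla\Psi_t(x)\det\nabla\Psi_t(y).
\]
The integrand is independent of $t$ unless $x$ or $y$ lies in $\Sigma_{2R}$. The fields $Y$ and $(Y\cdot\nabla)Y$ have Lipschitz constants $O(R^{-1})$ and $O(R^{-2})$, respectively. Together with Liouville's formula, this gives $|\partial_t^jk_t|+|\partial_t^jJ_t|\lesssim R^{-j}$ for $j=1,2$ and $|t|\le R$. Since $k_0=J_0=1$, the bound \eqref{eq:beta} and the continuity of $G_\rho$ yield
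\[
\calF_G(T_{\pm t}v)-\calF_G(v)=\pm t\iint Z(Dv)\,d\mu+O\big(t^\beta+(t/R)^{p_-}\big)L_v(R),
\]
with $Z(\rho)=\dot J_0\,G(\rho)+\dot k_0\,\rho\,G_\rho(\rho)$. The function $Z$ vanishes unless $x$ or $y$ lies in $\Sigma_{2R}$. It satisfies $R|Z(\rho)|\lesssim|\rho|^p$, which gives \eqref{eq:FG1}, and
\[
R|Z(\rho)-Z(\rho')|\lesssim|\rho-\rho'|^{p_--1}(|\rho|+|\rho'|)^{p-p_-+1}=e(\rho,\rho')^\vartheta(|\rho|+|\rho'|)^{p(1-\vartheta)}.
\]
Adding the expansions for $v$ and $w$ and using H\"older's inequality proves \eqref{eq:FG2}.
\end{proof}

\subsection{Energy in a boundary layer}
For $0<t\le t_0$, let $u^t$ minimize $\calF$ over $\Wt(\Omega_t)$, and set
\[
E(t)=\calF(u^t)-\calF(u).
\]
For normalized data, $E(t)\le-\calF(u)\lesssim1$. By \eqref{eq:push}, $u^t$ vanishes on $\Sigma_{c_0t}$. As $e(\rho,0)=|\rho|^p$, inequality \eqref{eq:coercive} gives
\begin{equation}\label{eq:HE}
H_u(c_0t)\le\calE(u,u^t)\lesssim E(t).
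\end{equation}
No power is lost here when $p<2$. The next result holds for every $\beta>0$.

\begin{proposition}[energy in a boundary layer]\label{prop:layer}
Let $\|f\|_{B^{-s+\alpha}_{p',\infty}(\Omega)}\lesssim1$.
\begin{enumerate}
\item[(a)] If $\lambda\in(0,1)$ and $\alpha\ge\lambda/p'$, then $E(t)\lesssim t^\lambda$ and $H_u(R)\le L_u(R)\lesssim R^\lambda$ for all $R>0$.
\item[(b)] If $\alpha\ge1/p'$, $\nu\in(0,\beta)$ and $R=t^{1-\nu}$, then, for $t$ below a constant $t_1>0$,
\begin{equation}\label{eq:almost-convex}
2E(t)\le E(2t)+Ct^{1+\theta}+|\langle f,z_t\rangle|,\qquad z_t:=T_tu-u+T_{-t}u^{2t}-u^{2t}.
\end{equation}
\item[(c)] If $\alpha>1/p'$, then $E(t)\lesssim t$ and $H_u(R)\lesssim R$ for all $R>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $N(t)=1+\sup_{t\le t'\le t_0}E(t')/t'^\lambda$, which is finite and nonincreasing in $t$. By \eqref{eq:HE} and $[u]\lesssim1$, we have $H_u(\ell)\lesssim N(t)\ell^\lambda$ for all $\ell\ge t$. Since $\lambda<1$, summing \eqref{eq:layer2} gives
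\begin{equation}\label{eq:L}
L_u(R)\lesssim N(t)R^\lambda,\qquad R\ge t.
\end{equation}
Take $R=Kt\le1$ with $K\ge2$. By \eqref{eq:same}, $T_tu\in\Wt(\Omega_t)$, so $E(t)\le\calF(T_tu)-\calF(u)$. Now \eqref{eq:FG1}, and \eqref{eq:F1} with exponent $\lambda/p'$, imply
\[
E(t)/t^\lambda\le C(t^\beta+K^{-1})K^\lambda N(t)+CK^\lambda N(t)^{1/p}.
\]
We fix $K$ large and then restrict $t$ to be small. By Young's inequality, $E(t)/t^\lambda\le\frac12N(t)+C$. This also holds for the remaining $t$, because $E\lesssim1$. Taking suprema gives $N(t)\le\frac12N(t)+C$, and the claim follows from \eqref{eq:L}.

\smallskip\noindent
(b) For small $t$ we have $4t\le R$. By \eqref{eq:same}, both $T_tu$ and $T_{-t}u^{2t}$ belong to $\Wt(\Omega_t)$. Therefore
\[
2E(t)-E(2t)\le\calF(T_tu)-\calF(u)+\calF(T_{-t}u^{2t})-\calF(u^{2t}).
\]
For each $\lambda<1$, part (a) gives $\calE(u,u^{2t})\lesssim t^\lambda$, and hence $L_u(R)+L_{u^{2t}}(R)\lesssim R^\lambda$. By \eqref{eq:FG2}, the contribution of $\calF_G$ is at most a multiple of
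\[
t^\beta R^\lambda+t^{\nu p_-}R^\lambda+t^{\nu+\lambda\vartheta}R^{\lambda(1-\vartheta)}.
\]
As $\lambda\to1$, the three exponents of $t$ tend to $1+\beta-\nu$, $1+\nu(p_--1)$ and $1+\nu\vartheta$. They all exceed one if $\lambda$ is fixed close enough to one.

\smallskip\noindent
(c) We may assume that $\alpha$ is close to $1/p'$. By (a), $H_u(6R)+H_{u^{2t}}(6R)\lesssim R^\lambda$, so \eqref{eq:F1} gives $|\langle f,z_t\rangle|\lesssim t^{(1-\nu)(\alpha+\lambda/p)}$. The exponent exceeds one for $\nu$ small and $\lambda$ close to one. Thus $E(t)/t\le E(2t)/(2t)+Ct^\theta$. We iterate up to the scale $t_1$ and use \eqref{eq:HE}.
\end{proof}

\subsection{Regularity of solutions}
Let $m=sp+2-p$; this is the order of the linearization of $(-\Delta)^s_p$ at a nonconstant affine function. With each $\sigma\in(s,s+1/p]$ we associate
\begin{equation}\label{eq:exponents}
\begin{gathered}
\lambda=p(\sigma-s)\in(0,1],\qquad\tau=(p-1)\sigma-sp+(2-p_-)\max\{\sigma-1,0\},\\
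\gamma_*=\max\{0,\ \tau,\ (p_+-1)(\sigma-1)\}.
\end{gathered}
\end{equation}
If $p\ge2$ or $\sigma\le1$, then $\tau=-s+\lambda/p'=\lambda-\sigma$. Otherwise, $\tau=\sigma-m>-s+\lambda/p'$. If $\sigma\ge1$, then $s\ge1/p'$ and
\begin{equation}\label{eq:m}
m-\sigma\ge(p-1)(s-1/p')\ge0,\qquad\tau\le0,\qquad\gamma_*=\tau+m-1 .
\end{equation}
In particular $m>\sigma$ if $\sigma>1$. Given any $\eps>0$, the data space is
\[
\calX_\sigma=\begin{cases}
B^\tau_{p',1}(\Omega)&\text{if }\sigma=s+1/p,\text{ and either }p\ge2\text{ or }\sigma<1,\\
B^{\tau+\eps}_{p',\infty}(\Omega)&\text{if }p<2\text{ and }\sigma=1,\\
B^\tau_{p',\infty}(\Omega)&\text{in all other cases.}
\end{cases}
\]

\begin{theorem}[optimal Besov regularity]\label{thm:main}
Let $\Omega$ be a bounded Lipschitz domain, $s\in(0,1)$, $p\in(1,\infty)$, and let $G$ satisfy Hypothesis \ref{hyp:G}. Let $\sigma\in(s,s+1/p]$ be such that
\begin{equation}\label{eq:admissible}
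\gamma\ge\gamma_*\qquad\text{or}\qquad\beta\ge\sigma+\tau .
\end{equation}
If $f\in\calX_\sigma$, then the minimizer of \eqref{eq:energy} satisfies
\begin{equation}\label{eq:main}
\|u\|_{\dot B^\sigma_{p,\infty}(\Omega)}\lesssim\|f\|_{\calX_\sigma}^{\frac1{p-1}}.
\end{equation}
\end{theorem}

For \eqref{eq:model} and $\sigma=s+1/p$, the condition $\gamma\ge\gamma_*$ is \eqref{eq:threshold}, and \eqref{eq:main} is \eqref{eq:new}. We first reduce the theorem to a bound in the boundary layer. We may assume that $\eps$ is small.

\begin{proposition}[from the boundary layer to the domain]\label{prop:transfer}
Under the assumptions of Theorem \ref{thm:main}, let $\|f\|_{\calX_\sigma}\lesssim1$. If $S\ge1$ and $H_u(R)\lesssim S^pR^\lambda$ for all $R>0$, then $\|u\|_{\dot B^\sigma_{p,\infty}(\Omega)}\lesssim S$.
\end{proposition}
\begin{proof}
Define
\[
\omega(r)=r^s\sup_{|h|\le r}[\Delta_hu]_r,\qquad M=M(r)=S+\sup_{\ell\ge r}\ell^{-\sigma}\omega(\ell).
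\]
Since $\omega(\ell)\lesssim\ell^s$, the number $M(r)$ is finite. By \eqref{eq:elementary} and \eqref{eq:layer1},
\begin{equation}\label{eq:start}
\|\Delta_z\Delta_hu\|_p\lesssim\omega(\ell)\quad(|z|,|h|\le\ell),\qquad\|u\|_{L^p(\Sigma_R)}\lesssim SR^\sigma .
\end{equation}
We shall prove that, for all $r\le1$ and $K\ge1$,
\begin{equation}\label{eq:goal}
r^{-\sigma}\omega(r)\lesssim KS+\big(K^{-\theta}+\eta^{1/p_+}\big)M,\qquad\eta:=(S/M)^{p-1}+r^\theta .
\end{equation}
This suffices. Indeed, fixing $K$ large and using Young's inequality, we get $r^{-\sigma}\omega(r)\le\frac12M(r)+CS$ for small $r$, and this is trivial for the other $r$. As $M$ is nonincreasing, $M(r)\lesssim S$ for all $r$, and \eqref{eq:start} gives the assertion.

Fix $|h|\le r\le1$, and put $w=\Delta_hu$ and $U=|Du|+|Du_h|+|Du_{-h}|$.

\step{1}{Differences}
For $R\ge r$, let $\Lambda(r,R)$ equal $r^\sigma$, $r\log(2R/r)$ or $rR^{\sigma-1}$, according as $\sigma<1$, $\sigma=1$ or $\sigma>1$. We use Marchaud's identity
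\[
\Delta_h=2^{-n}\Delta_{2^nh}-\sum_{j=0}^{n-1}2^{-j-1}\Delta^2_{2^jh},\qquad2^nr\le R<2^{n+1}r .
\]
Applied to $u$ and to $\Delta_zu$, it shows by \eqref{eq:start} that
\begin{equation}\label{eq:Marchaud}
\|w\|_{L^p(\Sigma_R)}+\sup_{|z|\le R}\|\Delta_zw\|_p\lesssim M\Lambda(r,R).
\end{equation}
The function $b=u*\varphi_r$ satisfies $[u-b]_r\le Mr^{\sigma-s}$. Since \eqref{eq:Marchaud} holds for all $|h|\le r$, it also satisfies $\|\nabla b\|_{L^p(\Sigma_{2R})}\lesssim M\Lambda(r,R)/r$. Consequently,
\begin{equation}\label{eq:short}
\|Du\|_{L^p(\{x\in\Sigma_R,\ |x-y|<r\})}\lesssim Mr^{-s}\Lambda(r,R).
\end{equation}
Taking for $R$ a large constant and replacing $r$ by $\ell\in[r,1]$, we get
\begin{equation}\label{eq:short-global}
[u]_\ell\lesssim M\ell^{-s}\Lambda(\ell,1).
\end{equation}
Since $\sigma-1<s$, we have $\sum_{\ell\ge r}\ell^{-s}\Lambda(r,\ell)\lesssim r^{\sigma-s}$. For $R\ge r$ we have $w=\chi_Rw+\zeta_Rw$, because $w=0$ on $\{\delta<-r\}$. Hence \eqref{eq:elementary}, \eqref{eq:cutoff} and \eqref{eq:Marchaud} give
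\begin{equation}\label{eq:w}
[w]+[\chi_Rw]\lesssim Mr^{\sigma-s}.
\end{equation}

\step{2}{Coefficients and data}
Let
\[
\Gamma=\iint\big|(G^h-G)(Du_h)-(G^h-G)(Du)\big|\,d\mu .
\]
We claim that, for $R\ge r$,
\begin{equation}\label{eq:errors}
\Gamma+|\langle f,\Delta_{-h}(\chi_Rw)\rangle|\lesssim\eta M^pr^{\sigma+\tau}.
\end{equation}
The second term is $O(Mr^{\sigma+\tau})$ by \eqref{eq:F1} and \eqref{eq:w}. By \eqref{eq:beta}, $\Gamma\lesssim r^\beta$, which settles the case $\beta\ge\sigma+\tau$. Otherwise we use \eqref{eq:gamma}, which gives $\Gamma\lesssim r^\gamma I$ with
\begin{equation}\label{eq:I}
I:=\iint U^{p-1}|Dw|\,d\mu\lesssim M\sum_{\ell\ge r}[u]_{2\ell}^{p-1}\ell^{-s}\Lambda(r,\ell).
\end{equation}
Here we applied H\"older's inequality on $\{|x-y|<r\}$ and on each $A_\ell$. We insert \eqref{eq:short-global} for small $\ell$ and $[u]\lesssim1$ for large $\ell$. In view of \eqref{eq:m}, the result is
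\[
I\lesssim M^p\times\begin{cases}
r^\sigma\sum_{r\le\ell\le1}\ell^\tau&\text{if }\sigma<1,\\
r^{2-m}\log^{p+1}(2/r)&\text{if }\sigma=1,\\
r^{1+\sigma-m}&\text{if }\sigma>1.
\end{cases}
\]
In all cases $I\lesssim M^pr^{\sigma+\tau-\gamma_*}\log^{p+1}(2/r)$, and \eqref{eq:errors} follows if $\gamma>\gamma_*$.

The case $\gamma=\gamma_*>0$ is treated once the proposition has been proved for $\gamma>\gamma_*$. In this case either $\sigma>1$, or $\sigma<1$ and $\tau>0$. We apply the proposition to a slightly smaller $\sigma'$ with the same property, whose threshold is less than $\gamma$. This gives $[u]_\ell\lesssim S\ell^{\min\{\sigma',1\}-s}$. Inserting this bound in \eqref{eq:I} yields $I\lesssim S^{p-1}Mr^{\sigma+\tau-\gamma_*}$, and \eqref{eq:errors} follows again.

\step{3}{Comparison}
For $R\ge r$, the function $v=u-\frac14\Delta_{-h}(\chi_Rw)$ belongs to $\Wt(\Omega)$. Given a weight $W\colon\R^{2d}\to[0,1]$, we write $Dv=P-\frac14\calR$, where
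\begin{align*}
P&=Du+\tfrac14W(Du_h-Du)+\tfrac14W_{-h}(Du_{-h}-Du),\\
\calR&=\Delta_{-h}\big(D(\chi_Rw)-W\,Dw\big).
\end{align*}
By convexity and \eqref{eq:convex},
\begin{multline*}
G(P)-G(Du)\le\tfrac14W\big(G(Du_h)-G(Du)\big)\\
+\tfrac14W_{-h}\big(G(Du_{-h})-G(Du)\big)-c\,W e(Du,Du_h).
\end{multline*}
After translation by $h$, the second term on the right becomes $\frac14W(G^h(Du)-G^h(Du_h))$. So the first two terms together integrate to at most $\Gamma/4$. Moreover, $G(Dv)\le G(P)+C(U^{p-1}|\calR|+|\calR|^p)$. From $\calF(u)\le\calF(v)$ and \eqref{eq:errors} we conclude that
\begin{equation}\label{eq:master}
\iint We(Du,Du_h)\,d\mu\lesssim\iint\big(U^{p-1}|\calR|+|\calR|^p\big)d\mu+\eta M^pr^{\sigma+\tau}.
\end{equation}

\step{4}{Case $p\ge2$ or $\sigma<1$}
Here $\sigma+\tau=\lambda$. Take $R=r$ and $W=1$, so that $\calR=-Dg$ with $g=\Delta_{-h}(\zeta_rw)$. By \eqref{eq:cutoff} and \eqref{eq:start},
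\begin{equation}\label{eq:g}
g=0\text{ outside }\Sigma_{3r},\qquad[g]+r^{-s}\|g\|_p\lesssim Sr^{\lambda/p}.
\end{equation}
Only pairs with $x$ or $y$ in $\Sigma_{3r}$ matter. Over such pairs, the integral of $U^p$ on $\{|x-y|<4r\}$ is $O(S^pr^\lambda)$. The same bound holds on each $A_\ell$, $\ell\ge4r$, by \eqref{eq:layer2} and $\lambda\le1$. Since $\|Dg\|_{L^p(A_\ell)}\lesssim(r/\ell)^sSr^{\lambda/p}$, we obtain
\begin{equation}\label{eq:cut-cost}
\iint\big(U^{p-1}|Dg|+|Dg|^p\big)d\mu\lesssim S^pr^\lambda .
\end{equation}
Thus $\calE(u,u_h)\lesssim\eta M^pr^\lambda$. If $p\ge2$, the left-hand side is $[w]^p$, and \eqref{eq:goal} follows. If $p<2$ and $\sigma<1$, we apply \eqref{eq:Holder} on $\{|x-y|<r\}$ and use \eqref{eq:short-global}:
\[
[w]_r\lesssim(\eta M^pr^\lambda)^{1/2}(Mr^{\sigma-s})^{1-p/2}=\eta^{1/2}Mr^{\sigma-s}.
\]
This again gives \eqref{eq:goal}.

\step{5}{Case $p<2$ and $\sigma>1$}
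We split $\{|x-y|<r\}$ according to the value of $\delta(x)$. If $\delta(x)<2Kr$ and $Dw\ne0$, then $x,y,x+h,y+h$ lie in $\Sigma_{5Kr}$. This part therefore contributes $O(S(Kr)^{\sigma-s})$ to $[w]_r$. The rest is covered by the layers $2R\le\delta(x)<4R$, with $R=2^jKr\lesssim1$, $j\ge0$. On each of them we use \eqref{eq:Holder} and \eqref{eq:short}. Writing
\[
Q(R)=\iint_{\{\delta(x)\ge2R\}}e(Du,Du_h)\,d\mu,
\]
we arrive at the following inequality, which is also valid for $\sigma=1$:
\begin{equation}\label{eq:layer-sum}
[w]_r\lesssim KSr^{\sigma-s}+\sum_{Kr\le R\lesssim1}Q(R)^{1/2}\big(Mr^{-s}\Lambda(r,R)\big)^{1-p/2}.
\end{equation}

To bound $Q(R)$, take $W(x,y)=\chi_R(x)$ in \eqref{eq:master}. Then
\[
\calR=(\Delta_{-h}w)(y)\,D\chi_R+w(y-h)\,D\xi,\qquad\xi:=\Delta_{-h}\chi_R .
\]
The function $\xi$ vanishes outside $\Sigma_{3R}$, and $|\xi|+R|\nabla\xi|\lesssim r/R$. Let $A$ be either $A_\ell$ with $\ell\ge R$, or $\{|x-y|<R\}$, in which case we set $\ell=R$. On $A$, the remainder $\calR$ vanishes unless $x,y\in\Sigma_{5\ell}$. We use \eqref{eq:Marchaud} and, for the term with $\xi(x)$ on $A_\ell$, the bound $|\Sigma_{3R}\cap B_{2\ell}(y)|\lesssim R\ell^{d-1}$. This gives
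\[
\|\calR\|_{L^p(A)}\lesssim M\ell^{-s}\Big(r^\sigma+\frac rR\,rR^{\sigma-1}+\frac rR\Big(\frac R\ell\Big)^{1/p}r\ell^{\sigma-1}\Big)\lesssim M\ell^{-s}r^\sigma,
\]
because $\sigma-1<1/p$. The norm of $U$ in $L^p(\Sigma_{5\ell}\times\Sigma_{5\ell})$ is $O(M\ell^{\lambda/p})$, and $\lambda/p'-s=\lambda-\sigma<0$. Summing over $\ell$, we obtain
\[
Q(R)\lesssim M^p\big(R^\lambda(r/R)^\sigma+\eta\,r^{2\sigma-m}\big).
\]
Since $(1-s)(1-p/2)=m/2-s$, the general term of the sum in \eqref{eq:layer-sum} is at most a multiple of
\[
Mr^{\sigma-s}\Big((r/R)^{(m-\sigma)/2}+\eta^{1/2}R^{(\sigma-1)(1-p/2)}\Big).
\]
Both exponents in the parentheses are positive, so summation gives \eqref{eq:goal}.

\step{6}{Case $p<2$ and $\sigma=1$}
Now $\sigma+\tau=\lambda=p(1-s)=2-m$. We test the Euler--Lagrange equation with $\Delta_{-h}g$, where $g=\chi_R^2w$. With $\Theta=G_\rho(Du_h)-G_\rho(Du)$, condition \eqref{eq:gamma} gives
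\[
\iint\Theta\,Dg\,d\mu\lesssim r^\gamma\iint U^{p-1}|Dg|\,d\mu+|\langle f,\Delta_{-h}g\rangle| .
\]
As in Step 1, $[g]\lesssim Mr^{1-s}$ and $\|g\|_p\lesssim Mr\log(2/r)$. The computation of Step 2 bounds the integral on the right by a multiple of $M^pr^\lambda\log^{p+1}(2/r)$. By \eqref{eq:F1}, the last term is $O(Mr^{\lambda+\eps})$. So the right-hand side is $O(M^pr^{\lambda+\theta})$.

Let $W=\max\{\chi_R(x),\chi_R(y)\}^2$. Then
\[
|Dg-W\,Dw|\le2W^{1/2}(|w(x)|+|w(y)|)|D\chi_R| .
\]
The continuity and monotonicity of $G_\rho$ give $|\Theta|^{p'}+e(Du,Du_h)\lesssim\Theta\,Dw$. As $W^{p'/2}\le W$, Young's inequality leads to
\[
Q(R)\lesssim\iint|w(y)|^p|D\chi_R|^pd\mu+M^pr^{\lambda+\theta}.
\]
By \eqref{eq:Marchaud}, the double integral is at most a multiple of
\[
\int_\Rd\frac{|w|^p}{(R+|\delta|)^{sp}}\,dy\lesssim M^pr^\lambda(r/R)^{sp}\log^p(2R/r).
\]
Hence the general term in \eqref{eq:layer-sum} is $O\big(Mr^{1-s}((r/R)^{sp/2}+r^\theta)\log(2R/r)\big)$. There are $O(\log(2/r))$ terms, and \eqref{eq:goal} follows with a smaller $\theta$.
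\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We normalize $f$. If $\sigma<s+1/p$, we combine Propositions \ref{prop:layer}(a) and \ref{prop:transfer}. If $\sigma=s+1/p\ge1$ and $p<2$, the smoothness index of $\calX_\sigma$ exceeds $-s+1/p'$, and we use Proposition \ref{prop:layer}(c) instead.

There remains the case $\sigma=s+1/p$ with $p\ge2$ or $\sigma<1$. Here $\tau=1-\sigma$, so
\[
\|f_\ell\|_{p'}=c_\ell\,\ell^{1-\sigma},\qquad\sum_\ell c_\ell\lesssim1 .
\]
We may assume that only finitely many $f_\ell$ are nonzero. Indeed, the partial sums of $f$ converge in $\calX_\sigma$, the corresponding minimizers converge in $\Wt(\Omega)$ by monotonicity and \eqref{eq:Holder}, and the Besov norm is lower semicontinuous. Then
\[
S^p:=1+\sup_{0<t\le t_0}E(t)/t
\]
is finite by Proposition \ref{prop:layer}(c), and $\|u\|_{\dot B^\sigma_{p,\infty}(\Omega)}\lesssim S$ by \eqref{eq:HE} and Proposition \ref{prop:transfer}. We must show that $S\lesssim1$. We use \eqref{eq:almost-convex} with $\nu=\beta/2$, and write $z_t=P_1v_1+P_2v_2$, where
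\[
P_1=T_{-t}-I,\quad v_1=u^{2t}-u,\qquad P_2=T_t+T_{-t}-2I,\quad v_2=u .
\]

\step{1}{Splitting}
For $k\in\{1,2\}$ and $r\in[t,R]$, let $b=v_k*\varphi_r$ and $g=v_k-b$. We claim that
\begin{equation}\label{eq:split}
\|g\|_p+r^s[g]+r^k\|\nabla^kb\|_p\lesssim Sr^\sigma(t/r)^{1-k+1/p_+}.
\end{equation}
For $k=2$, the left-hand side is $O(Sr^\sigma)$ by the Besov bound on $u$, since $\varphi_r$ is even. For $k=1$, it is $O(r^s[v_1]_r)$ by \eqref{eq:elementary}, and $\calE(u,u^{2t})\lesssim S^pt$. This proves the claim if $p\ge2$. If $p<2$, then $\sigma<1$, so $[u]_r\lesssim Sr^{1/p}$ and therefore also $[u^{2t}]_r\lesssim Sr^{1/p}$. Now \eqref{eq:Holder} gives $[v_1]_r\lesssim Sr^{1/p}(t/r)^{1/2}$, as required.

Since $b=0$ on $\{\delta<-R\}$, inequality \eqref{eq:Poincare} gives $\|\nabla(Y\cdot\nabla b)\|_p\lesssim\|\nabla^2b\|_p$. From $\partial_tT_tb=-T_t(Y\cdot\nabla b)$ we deduce
\begin{equation}\label{eq:Pb}
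\|P_kb\|_p+t\|\nabla P_kb\|_p\lesssim t^k\|\nabla^kb\|_p,\qquad k=1,2.
\end{equation}

\step{2}{High frequencies}
Let $\ell<t$ and take $r=t$. By \eqref{eq:split}, \eqref{eq:Pb} and \eqref{eq:elementary}, $[z_t]\lesssim St^{1/p}$. Hence \eqref{eq:Bernstein} gives
\[
|\langle f_\ell,z_t\rangle|\lesssim c_\ell\,S\,t\,(\ell/t)^{1/p'}.
\]

\step{3}{Low frequencies}
Let $\ell\ge t$ and take $r=\min\{\ell,R\}$. By \eqref{eq:Bernstein} and \eqref{eq:trace},
\[
r^j\|\nabla^jf_\ell\|_{L^{p'}(\Sigma_{2R})}\lesssim(r/\ell)^{1/p'}c_\ell\,\ell^{1-\sigma}\le c_\ell\,r^{1-\sigma},\qquad j=0,1,2.
\]
The function $P_kb$ vanishes outside $\Sigma_{2R}$ and obeys \eqref{eq:Pb}. For $P_kg$ we apply $k$ times the identity $\partial_t\langle\phi,T_tg\rangle=\langle\operatorname{div}(Y\phi),T_tg\rangle$, starting from $\phi=f_\ell$. Altogether,
\[
|\langle f_\ell,P_kv_k\rangle|\lesssim c_\ell\,r^{1-\sigma}(t/r)^k\big(\|g\|_p+r^k\|\nabla^kb\|_p\big)\lesssim c_\ell\,S\,t\,(t/\ell+t^\nu)^{1/p_+}.
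\]

\step{4}{Summation}
By Steps 2 and 3, the sum of $|\langle f,z_t\rangle|/t$ over any dyadic sequence of values $t\le t_1$ is bounded by $CS\sum_\ell c_\ell\lesssim S$. We divide \eqref{eq:almost-convex} by $2t$ and iterate, obtaining $S^p\lesssim1+S$. Therefore $S\lesssim1$.
\end{proof}

\begin{remark}[comparison with \cite{BLN}]
Let us use only the second alternative in \eqref{eq:admissible}, with $\sigma+\tau=\beta$. For $p\ge2$ we recover \eqref{eq:old1}, and if $\beta<1$ the third index of the data improves from $1$ to $\infty$. For $p<2$ we obtain
\[
\sigma=\min\Big\{s+\frac\beta p,\ s+\frac\beta2+(1-s)\Big(1-\frac p2\Big)\Big\}>s+\frac\beta2,\qquad\tau<-s+\frac\beta2 .
\]
Thus both sides of \eqref{eq:old2} improve for every $G$ satisfying \cite[Hypothesis 2.1]{BLN}. To reach $\sigma=s+1/p$ when $p<2$ and $s>1/p'$, we do need \eqref{eq:gamma} with $\gamma\ge s-1/p'$. For $\beta=1$ this is automatic if $G$ has the form \eqref{eq:model} or if $s\le2/p'$, by Remark \ref{rem:gamma}.
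\end{remark}

By embedding, we obtain the regularity suggested in \cite[Example 5.2]{BLN}.

\begin{corollary}[optimal Sobolev regularity]
Let $G$ be given by \eqref{eq:model}, with $a\in C^\beta$ and $\beta>0$ as in \eqref{eq:threshold}. If $f$ belongs to the space $\calX$ in \eqref{eq:new}, then $u\in W^{\sigma}_p(\Rd)$ for every $\sigma<s+1/p$.
\end{corollary}

\section{Optimality}\label{sec:optimality}

In this section $d=1$, $\Omega=(0,4)$, and $G$ is given by \eqref{eq:model}. We keep the notation \eqref{eq:exponents}, and ask when the estimate
\begin{equation}\label{eq:test}
\|u\|_{\dot B^\sigma_{p,\infty}(\Omega)}\le C\|f\|_{B^t_{p',q}(\Omega)}^{\frac1{p-1}}\qquad\forall f\in B^t_{p',q}(\Omega)\cap W^{-s}_{p'}(\Omega)
\end{equation}
can hold, with $q\in[1,\infty]$. We begin with a reference solution. Let $\calJ(\rho)=|\rho|^{p-2}\rho$.

\begin{lemma}[reference solution]\label{lem:reference}
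Let $a=1$. There is a H\"older continuous function $f_*$ on $\overline\Omega$ whose solution $u_*$ equals $x^s$ on $(0,1]$.
\end{lemma}
\begin{proof}
Choose $u_*$ equal to $x_+^s$ for $x\le1$ and to zero for $x\ge3$, with $u_*'=\phi^k$ on $(0,\infty)$. Here $\phi$ is smooth and $k$ is odd, with $k(p-1)\ge1$. Then $\calJ(u_*')$ is Lipschitz on $[1/4,\infty)$. Let $f_*$ be the corresponding right-hand side. It is known that $(-\Delta)^s_px_+^s=0$ weakly in $(0,\infty)$ \cite[Section 3]{IMS}. Hence, for $0<x<3/4$,
\[
f_*(x)=2\int_1^\infty\frac{\calJ(x^s-u_*(y))-\calJ(x^s-y^s)}{|x-y|^{1+sp}}\,dy,
\]
which is H\"older continuous up to $x=0$. For $x\ge1/2$ we have $f_*(x)=2\int_0^\infty\Xi(x,z)z^{-1-sp}dz$, where
\[
\Xi(x,z)=\calJ(u_*(x)-u_*(x+z))+\calJ(u_*(x)-u_*(x-z)).
\]
The mean value theorem and the Lipschitz continuity of $\calJ(u_*')$ give $|\Xi|\lesssim\min\{1,z^p\}$. Also, $\Xi$ is H\"older continuous in $x$, uniformly in $z$. Interpolating these two bounds completes the proof.
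\end{proof}

For the constant datum $f=\|f_*\|_\infty$, the comparison principle gives $u\ge x^s$ on $(0,1)$. Functions in $B^{s+1/p}_{p,q}(\R)$ with $q<\infty$ have increments $o(|h|^s)$, so $u$ belongs to none of these spaces. Thus neither the order nor the third index on the left of \eqref{eq:new} can be improved. We now turn to the assumptions.

\begin{theorem}[optimality of the assumptions]\label{thm:sharp}
Let $\sigma\in(s,s+1/p]$.
\begin{enumerate}
\item[(a)] If \eqref{eq:test} holds for $a=1$, then $t\ge\tau$.
\item[(b)] If $p<2$, $s=1/p'$ and $\sigma=1$, then \eqref{eq:test} fails for $a=1$, $t=0$ and every $q$.
\item[(c)] If $\sigma=s+1/p$, then \eqref{eq:test} fails for $a=1$, $t=-s+1/p'$ and every $q>1$.
\item[(d)] Let $p\le2$ and $\gamma\in(0,1]$. Suppose that \eqref{eq:test} holds with $t=\tau$ and $q=1$, with a constant that depends on $a$ only through bounds for $1/\inf a$ and $\|a\|_{C^\gamma}$. Then $\gamma\ge\gamma_*$.
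\end{enumerate}
\end{theorem}
\begin{proof}
We test the energy with oscillating functions.

\step{1}{Preliminaries}
Let $u_0$ be the solution for $a=1$ and a datum $f_0$, and let $\calF_0$ be its energy. For $\psi\in\Wt(\Omega)$, put
\begin{align*}
\calB(\psi)&=\calF_0(u_0+\psi)-\calF_0(u_0)\\
&=\iint\Big(\tfrac1p|Du_0+D\psi|^p-\tfrac1p|Du_0|^p-\calJ(Du_0)D\psi\Big)d\mu .
\end{align*}
If $u$ minimizes a perturbed energy $\calF_0-\calP$, then comparison with $u_0+\psi$ and the inequality $\calF_0(u)\ge\calF_0(u_0)$ give
\begin{equation}\label{eq:probe}
\calP(u_0+\psi)-\calP(u_0)\le\calB(\psi)+|\calP(u)|+|\calP(u_0)| .
\end{equation}
For $p\le2$, the integrand of $\calB$ is $O(\min\{|Du_0|^{p-2}|D\psi|^2,|D\psi|^p\})$. Suppose also that $u_0=u_*$ and that $\psi$ is supported in $(0,1/2]$. Using the first bound where $x,y>0$ and $1/2\le y/x\le2$, and the second elsewhere, we get
\begin{equation}\label{eq:B}
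\calB(\psi)\lesssim\int_0^{1/2}\!\!\int_x^{2x}x^{(1-s)(2-p)}\frac{|\psi(x)-\psi(y)|^2}{|x-y|^{1+m}}\,dy\,dx+\int_0^{1/2}\frac{|\psi|^p}{x^{sp}}\,dx .
\end{equation}

Next, let $g=\phi\sin(x/r)$, where $r\le1$, $\phi\in C_c^\infty(\Omega)$ and $\|\phi^{(j)}\|_{p'}\lesssim r^{-j/2}$ for $0\le j\le4$. Differentiation and repeated integration by parts give $\|g\|_{W^{\pm2}_{p'}(\R)}\lesssim r^{\mp2}$. By interpolation and duality,
\begin{equation}\label{eq:osc}
\|g\|_{B^t_{p',1}(\R)}\lesssim r^{-t}\quad(|t|<2),\qquad|\langle g,v\rangle|\lesssim r^\sigma\|v\|_{\dot B^\sigma_{p,\infty}(\Omega)}.
\end{equation}

Fix a nonzero $\zeta\ge0$ in $C_c^\infty(1/4,1/2)$, and let $\psi_r=\zeta\sin(x/r)$. For each fixed $K$,
\begin{equation}\label{eq:cost}
\calB(Kr^\sigma\psi_r)\le C_K\,r^{\sigma+\tau}
\end{equation}
in the following three situations:
\begin{itemize}
\item $u_0=0$, and $p\ge2$ or $\sigma\le1$;
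\item $u_0$ is arbitrary, $p\le2$ and $\sigma\le1$;
\item $u_0=u_*$, $p\le2$ and $\sigma>1$.
\end{itemize}
The first two follow from $[\psi_r]\lesssim r^{-s}$. In the third, \eqref{eq:B} gives the bound $r^{2\sigma-m}+r^{\sigma p}$, and $\sigma p>2\sigma-m=\sigma+\tau$ by \eqref{eq:m}.

Finally, fix a smooth nonincreasing $\kappa$ with $\kappa=1$ on $(-\infty,1]$ and $\kappa=0$ on $[2,\infty)$. Set $\kappa_n(x)=\kappa(4x)-\kappa(2^nx)$, which is supported in $[2^{-n},1/2]$.

\step{2}{Proof of {\rm(a)}}
Suppose that \eqref{eq:test} holds with $t<\tau$. We may assume that $t$ is close to $\tau$ and $q=1$. Take $u_0=u_*$ if $p<2$ and $\sigma>1$, in which case $t<0$ and $f_*\in B^t_{p',1}(\Omega)$. Otherwise take $u_0=0$. Let $\calP(v)=r^t\langle\psi_r,v\rangle$. The data $f_0+r^t\psi_r$ are bounded in $B^t_{p',1}(\Omega)$. So \eqref{eq:test} and \eqref{eq:osc} give $|\calP(u)|+|\calP(u_0)|\le Cr^{t+\sigma}$. With $\psi=Kr^\sigma\psi_r$, inequality \eqref{eq:probe} becomes
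\[
(cK-C)\,r^{t+\sigma}\le C_K\,r^{\tau+\sigma}.
\]
This is false for $K$ large and $r\to0$.

\step{3}{Proof of {\rm(b)}}
Now $m=1$ and $1-s=1/p$. We spread the oscillation over $n$ dyadic layers. Let $u_0=u_*$, $r=4^{-n}$, $\calP(v)=\langle g,v\rangle$, and
\[
g=(nx)^{-1/p'}\kappa_n\sin(x/r),\qquad\psi=Kr\,(nx)^{-1/p}\kappa_n\sin(x/r).
\]
By \eqref{eq:osc} and Lemma \ref{lem:reference}, $f_*+g$ is bounded in $B^0_{p',1}(\Omega)$. If \eqref{eq:test} held, we would have $|\calP(u)|+|\calP(u_0)|\le Cr$, whereas $\calP(\psi)\ge cKr$. For $x<y<2x$,
\[
|\psi(x)-\psi(y)|\lesssim K(nx)^{-1/p}\min\{r,|x-y|\},
\]
and this difference vanishes if $x<2^{-n-1}$. Hence \eqref{eq:B} gives
\[
\calB(\psi)\le C_K\big(n^{1-2/p}\,r+r^{(p+1)/2}\big)=o(r),
\]
because $p<2$. For large $K$ this contradicts \eqref{eq:probe}.

\step{4}{Proof of {\rm(c)}}
Let $f=\|f_*\|_\infty+g$, with $g=n^{-1/q}x^{-s}\kappa_n$. The odd extension of $g$ has the form $n^{-1/q}\sum_{j=2}^{n-1}2^{js}\phi(2^jx)$ for a fixed odd $\phi\in C_c^\infty(\R)$. The $j$-th term of the sum has norm $O(2^{j(\pm1-t)})$ in $W^{\pm1}_{p'}(\R)$. By real interpolation, $f$ is bounded in $B^t_{p',q}(\Omega)$, uniformly in $n$.

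Suppose that \eqref{eq:test} holds. Then $u$ is bounded in $\dot B^{s+1/p}_{p,\infty}(\Omega)\subset C^s(\R)$. Together with comparison with $u_*$, this gives $x^s\le u\le Cx^s$ on $(0,1)$. For small $r$, on each component of $\Sigma_r$ the function $-u$ agrees with one of $\Delta_{\pm2r}u$, and $[\Delta_{\pm2r}u]^p\lesssim r$. Hence $H_u(r)\lesssim r$.

Let $v=\chi_r\,u(\cdot+r)$. The function $u(\cdot+r)-v$ satisfies \eqref{eq:g} with $S=\lambda=1$. By \eqref{eq:cut-cost} and translation invariance, $\calF_G(v)\le\calF_G(u)+Cr$. Minimality then gives $\langle f,v-u\rangle\le Cr$. The constant part of $f$ contributes $O(r^{1+s})$ to the left-hand side. Dividing by $r$ and letting $r\to0$, we find
\[
C\ge-\int g'u\,dx=n^{-1/q}\int\big(s\,x^{-1}\kappa_n-\kappa_n'\big)\frac{u}{x^s}\,dx\ge n^{-1/q}(cn-C).
\]
This is impossible for large $n$.

\step{5}{Proof of {\rm(d)}}
We take $a=1-r^\gamma b$, where $|b|+r|\nabla b|\lesssim1$. For small $r$, these coefficients are bounded in $C^\gamma$ and exceed $1/2$. We keep the datum $f_0$, so that
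\[
\calP(v)=\frac{r^\gamma}p\iint b\,|Dv|^pd\mu,
\]
and we let $\psi=Kr^\sigma\psi_r$. There is nothing to prove if $\sigma=1$.

If $\sigma<1$, choose $u_0\in C_c^\infty(\Omega)$ equal to one on the support of $\zeta$. Its datum, defined on all of $\R$, satisfies $\|\Delta_hf_0\|_{W^{-s}_{p'}(\R)}\lesssim[\Delta_hu_0]^{p-1}\lesssim|h|^{p-1}$. Thus $f_0\in B^{-s+p-1}_{p',\infty}\subset B^\tau_{p',1}$. Take $\xi\in C_c^\infty(5,6)$ with integral $1/2$, and
\[
b(x,y)=\big(\psi_r(x)\xi(y)+\psi_r(y)\xi(x)\big)|x-y|^{1+sp}.
\]
Then $\calP(v)=\frac{r^\gamma}p\int\psi_r|v|^pdx$ on $\Wt(\Omega)$. Since $\sin(x/r)$ changes sign under translation by $\pi r$,
\[
|\calP(v)|\lesssim r^\gamma\|\Delta_{\pi r}(\zeta|v|^p)\|_1\lesssim r^{\gamma+\sigma}\|v\|^p_{\dot B^\sigma_{p,\infty}(\Omega)}.
\]
On the other hand, $\calP(u_0+\psi)-\calP(u_0)\ge cKr^{\gamma+\sigma}$ for small $r$. With $K$ large, \eqref{eq:probe} and \eqref{eq:cost} force $\gamma\ge\tau$, and so $\gamma\ge\gamma_*$.

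If $\sigma>1$, take $u_0=u_*$, a nonzero even $\xi\ge0$ in $C_c^\infty(-1,1)$, and
\[
b(x,y)=\cos\Big(\frac{x+y}{2r}\Big)\,\xi\Big(\frac{x-y}r\Big).
\]
Again $b$ changes sign under translation by $\pi r$, so
\[
|\calP(v)|\lesssim r^\gamma[v]_r^{p-1}[\Delta_{\pi r}v]_r\lesssim r^{\gamma+\sigma+1-m}\|v\|^p_{\dot B^\sigma_{p,\infty}(\Omega)}.
\]
We have $\psi_r(x)-\psi_r(y)=2\zeta(x)\cos\frac{x+y}{2r}\sin\frac{x-y}{2r}+O(|x-y|)$, and $u_*'\simeq1$ near the support of $\zeta$. Therefore, for small $r$,
\begin{align*}
\calP(u_0+\psi)-\calP(u_0)&\ge r^\gamma\iint b\,\calJ(Du_0)D\psi\,d\mu-C\calB(\psi)\\
&\ge cKr^{\gamma+\sigma+1-m}-C\calB(\psi).
\end{align*}
With $K$ large, \eqref{eq:probe} and \eqref{eq:cost} give $r^{\gamma+\sigma+1-m}\lesssim r^{2\sigma-m}$. Hence $\gamma\ge\sigma-1=\gamma_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaLi} J.~W. Barrett and W.~B. Liu, \emph{Finite element approximation of the $p$-Laplacian}, Math. Comp. 61 (1993), 523--537.

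\bibitem{BDLMS} V.~B\"ogelein, F.~Duzaar, N.~Liao, G.~Molica Bisci and R.~Servadei, \emph{Gradient regularity for $(s,p)$-harmonic functions}, arXiv:2409.02012.

\bibitem{BDR} J.~P. Borthagaray, L.~M. Del Pezzo and J.~C. Rueda Ni\~no, \emph{Besov regularity of solutions to the Dirichlet problem for the Bessel $(p,s)$-Laplacian}, arXiv:2603.05298.

\bibitem{BLN} J.~P. Borthagaray, W.~Li and R.~H. Nochetto, \emph{Quasi-linear fractional-order operators in Lipschitz domains}, arXiv:2305.17818.

\bibitem{BN} J.~P. Borthagaray and R.~H. Nochetto, \emph{Besov regularity for the Dirichlet integral fractional Laplacian in Lipschitz domains}, J. Funct. Anal. 284 (2023), 109829.

\bibitem{BL} L.~Brasco and E.~Lindgren, \emph{Higher Sobolev regularity for the fractional $p$-Laplace equation in the superquadratic case}, Adv. Math. 304 (2017), 300--354.

\bibitem{CFR} R.~Colombo, X.~Fern\'andez-Real and X.~Ros-Oton, \emph{The fractional Laplacian in Lipschitz domains: Dahlberg's Theorem and $L^2$-solvability}, arXiv:2607.14909.

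\bibitem{DKLN} L.~Diening, K.~Kim, H.-S. Lee and S.~Nowak, \emph{Higher differentiability for the fractional $p$-Laplacian}, arXiv:2406.16727.

\bibitem{FJK} E.~B. Fabes, D.~S. Jerison and C.~E. Kenig, \emph{Necessary and sufficient conditions for absolute continuity of elliptic-harmonic measure}, Ann. of Math. 119 (1984), 121--141.

\bibitem{IM} A.~Iannizzotto and S.~Mosconi, \emph{Fine boundary regularity for the singular fractional $p$-Laplacian}, arXiv:2402.02448.

\bibitem{IMS} A.~Iannizzotto, S.~Mosconi and M.~Squassina, \emph{Global H\"older regularity for the fractional $p$-Laplacian}, Rev. Mat. Iberoam. 32 (2016), 1353--1392.

\bibitem{MY} W.~Ma and S.~Yang, \emph{Optimal global Sobolev estimates for fractional Dirichlet problems in bounded Lipschitz domains}, arXiv:2610.05753.

\bibitem{Savare} G.~Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.

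\bibitem{SS} G.~Savar\'e and G.~Schimperna, \emph{Domain perturbations and estimates for the solutions of second order elliptic equations}, J. Math. Pures Appl. 81 (2002), 1071--1112.

\bibitem{Triebel} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\end{thebibliography}
\end{document}
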